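\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amsthm,amssymb,enumerate,tikz}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}

\begin{document}
\title{A short hardness proof for decompositions\\ into two bounded linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear forest is $k$-bounded if none of its paths has more than $k$ edges. Campbell, H\"orsch and Moore proved that it is NP-complete to decide whether a graph decomposes into a $k$-bounded and an $\ell$-bounded linear forest when $k,\ell\geq 2$, and when $k\geq 9$ and $\ell=1$. We give a short, self-contained proof, based on a path with some doubled edges. It covers all $k,\ell$ with $k+\ell\geq 4$, finite or not. In particular, it includes the case $k=\ell=\infty$, due to P\'eroche, and the cases $3\leq k\leq 8$, $\ell=1$, due to Banerjee et al.
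\end{abstract}

\section{Introduction}

Graphs are finite and loopless and, as in \cite{CHM}, may have parallel edges. A \emph{linear forest} is a graph whose components are paths. For $k\in\{1,2,\ldots\}\cup\{\infty\}$, it is \emph{$k$-bounded} if these paths have at most $k$ edges each. For fixed $k$ and $\ell$, we study the following problem.
\medskip

\noindent\textbf{$(k,\ell)$-bounded linear forest decomposition ($(k,\ell)$-BLFD):}
\smallskip

\noindent\textbf{Input:} A graph $G$.
\smallskip

\noindent\textbf{Question:} Can $E(G)$ be partitioned into a $k$-bounded and an $\ell$-bounded linear forest?
\medskip

P\'eroche \cite{Per} showed that the case $(\infty,\infty)$ is NP-complete. Bermond, Fouquet, Habib and P\'eroche \cite{BFHP} did so for $(3,3)$ and conjectured the same for all $(k,k)$ with $k\geq 2$. Jiang, Jiang and Jiang \cite{JJJ} settled the case $(2,2)$. The whole conjecture follows from the main theorem of Campbell, H\"orsch and Moore.

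\begin{Theorem}[\cite{CHM}]\label{chm}
Let $k,\ell\in\{1,2,\ldots\}\cup\{\infty\}$. If $k,\ell\geq 2$, or if $k\geq 9$ and $\ell=1$, then $(k,\ell)$-BLFD is NP-complete.
\end{Theorem}

Their proof builds seven kinds of forcing gadgets, assembles them into larger gadgets for three reductions from two satisfiability problems, and quotes P\'eroche's theorem for $(\infty,\infty)$. They also showed that the problem is in P when $k+\ell\leq 3$. Banerjee, Marciano, Mond, Petr and Portier \cite{BMMPP} closed the remaining gap with a further collection of gadgets: $(k,1)$-BLFD is NP-complete for all $k\geq 3$, even for simple planar graphs. A directed analogue of the dichotomy was obtained by H\"orsch and Picasarri-Arrieta \cite{HP}.

We give a short proof of the whole hardness side of the undirected dichotomy, and hence of Theorem~\ref{chm}. The only result we quote is the NP-completeness of not-all-equal satisfiability.

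\begin{Theorem}\label{main}
For all $k,\ell\in\{1,2,\ldots\}\cup\{\infty\}$ with $k+\ell\geq 4$, $(k,\ell)$-BLFD is NP-complete.
\end{Theorem}

Most gadgets in the earlier proofs force an edge into a prescribed forest, and their design depends on how $k$ and $\ell$ compare. Our gadget, the \emph{cable}, forces two edges into different forests and leaves open which goes where. For finite $k$ and $\ell$, it also makes each of the two edges the end of a path of maximum permitted length. We can therefore use it to link small graphs without lengthening any of their paths. For finite $k,\ell\geq 2$, these small graphs are just stars with at most three edges.

Several ingredients come from earlier work. The doubling pattern of a cable is a shift of that of the short $(k,\ell)$-forcer in \cite{CHM}. Stars as clause gadgets, and components of maximum size as a means of forcing, appear in \cite{JJJ,CHM}. Cycles serve as clause gadgets in \cite{CHM}. The graph used for $\ell=1$ in Proposition~\ref{fork} is the OR gadget of \cite{BMMPP}, with a cable in place of their forcer. Our links play the role of the signal senders of Ramsey theory \cite{BEL}.

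Section~\ref{hard} contains the proof of Theorem~\ref{main}, and Section~\ref{concl} a closing question.

Throughout, we fix $k\geq\ell$ with $k+\ell\geq 4$. A \emph{colouring} makes each edge red or blue. It is \emph{valid} if the red edges form a $k$-bounded linear forest and the blue edges form an $\ell$-bounded one. In a valid colouring, two parallel edges have different colours, and every vertex is incident to at most two edges of each colour.

\section{Hardness results}\label{hard}

The problem is clearly in NP. Section~\ref{prel} states the problem we reduce from and Section~\ref{gadget} introduces cables. We treat finite $k$ in Section~\ref{finite} and $k=\infty$ in Section~\ref{infinite}.

\subsection{Preliminaries}\label{prel}

\noindent\textbf{Monotone not-all-equal 3SAT (MNAE3SAT):}
\smallskip

\noindent\textbf{Input:} A set $X$ of variables and a set $\mathcal C$ of clauses, each consisting of three distinct variables.
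\smallskip

\noindent\textbf{Question:} Is there a \emph{satisfying} assignment, that is, one under which each clause has both a true and a false variable?

\begin{Theorem}[\cite{Lov,Sch}]
MNAE3SAT is NP-complete.
\end{Theorem}

Fix an instance $(X,\mathcal C)$. Let $C_1,\ldots,C_m$ list the clauses $\{x,y,z\}\in\mathcal C$ together with their negations $\{\bar x,\bar y,\bar z\}$. An assignment is satisfying if and only if every $C_i$ contains a true literal, and in that case every $C_i$ also contains a false literal.

\subsection{A simple gadget}\label{gadget}

A \emph{cable of length $n$} is obtained from a path $w_0w_1\ldots w_n$ by doubling every edge $w_{i-1}w_i$ for which $i+1$ is not a multiple of $\ell+1$. If $\ell=\infty$, every edge is doubled. We call $w_0$ the \emph{head} and $w_n$ the \emph{foot}. Starting at the head, we thus see $\ell-1$ double edges, a single edge, $\ell$ double edges, a single edge, $\ell$ double edges, and so on; see Figure~\ref{fig}.

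A colouring of a cable is \emph{standard} if all single edges are red and each double edge has one edge of each colour. The red edges then form a path of length $n$ from the head to the foot. If $\ell$ is finite, the blue edges form paths of length at most $\ell$, and the blue path at the head has length $\min\{n,\ell-1\}$.

\begin{Proposition}\label{cable}
Suppose that a graph contains a cable with at least one double edge, and that its head is incident to two further edges $e$ and $f$. Then in every valid colouring, $e$ and $f$ have different colours and the colouring of the cable is standard.
\end{Proposition}
\begin{proof}
If $\ell\geq 2$, the cable starts with a double edge, so the head already has an edge of each colour, and $e$ and $f$ differ. If $\ell=1$, then $w_0w_1$ is adjacent to the blue copy of $w_1w_2$ and so is red. Hence $e$ and $f$ are not both red, and they are not both blue since the blue edges form a matching.

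Counting the blue one of $e$ and $f$, every single edge of the cable is now preceded by $\ell$ consecutive blue edges. It is therefore red.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,vx/.style={circle,fill,inner sep=1.4pt},
  re/.style={red,thick},bl/.style={blue,thick,dashed}]
\foreach \i in {0,...,6} {\node[vx] (w\i) at (\i,0) {};}
\node[vx,label=left:$u$] (u) at (-.8,.7) {};
\node[vx,label=left:$v$] (v) at (-.8,-.7) {};
\node at (.1,-.45) {$h$};
\draw[re] (u)--(w0)--(w1)--(w2)--(w3)--(w4)--(w5)--(w6);
\draw[bl] (v)--(w0);
\foreach \i/\j in {0/1,2/3,3/4,5/6} {\draw[bl] (w\i) to[bend left=55] (w\j);}
\begin{scope}[xshift=11cm]
\foreach \i in {1,2,3} {\node[vx] (z\i) at (-\i,0) {};}
\node[vx,label=below:$u$] (fu) at (0,0) {};
\node[vx,label=below:$v$] (fv) at (1,0) {};
\node[vx,label=below:$w$] (fw) at (2,0) {};
\node[vx,label=above:$p$] (fp) at (0,1) {};
\node[vx,label=above:$s$] (fs) at (1,1) {};
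\node[vx,label=above:$q$] (fq) at (2,1) {};
\draw[re] (z3)--(z2)--(z1)--(fu)--(fv)--(fw);
\draw[bl] (fp)--(fu) (fs)--(fv) (fq)--(fw);
\draw[bl] (z2) to[bend left=55] (z1);
\end{scope}
\end{tikzpicture}
\caption{Left: a link for $(k,\ell)=(7,2)$, whose cable has head $h$. Right: the fork for $(k,\ell)=(5,1)$. Red edges are solid and blue edges are dashed.}\label{fig}
\end{figure}

\subsection{Both forests are bounded}\label{finite}

In this section $k$, and hence $\ell$, is finite. To \emph{link} two vertices $u$ and $v$ of a graph $H$, we add a new cable of length $k-1$ and join its head to $u$ and to $v$. This cable has a double edge because $k+\ell\geq 4$. Given a colouring of $H$, we call a vertex \emph{red} or \emph{blue} if all its edges in $H$ have that colour.

\begin{Proposition}\label{link}
Let $H$ be a graph without isolated vertices, and let $G$ arise from $H$ by linking some disjoint pairs of vertices. A valid colouring of $H$ extends to a valid colouring of $G$ if and only if every linked pair consists of a red and a blue vertex.
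\end{Proposition}
\begin{proof}
Take a valid colouring of $G$ and a linked pair $\{u,v\}$, and let $h$ be the head of its cable. By Proposition~\ref{cable}, the colouring of the cable is standard and, say, $uh$ is red and $vh$ is blue. Within the link, $u$ is then the end of a red path of length $k$, and $v$ is the end of a blue path of length $\ell$. So all edges of $H$ at $u$ are blue, and all those at $v$ are red.

Conversely, give each cable a standard colouring, and colour the edges from its head to the blue and the red vertex of its pair red and blue, respectively. The new edges form red paths of length $k$ and blue paths of length at most $\ell$. None of these paths meets any other edge of its own colour, so the colouring is valid.
\end{proof}

We also need a small graph that passes a colour on to two places.

\begin{Proposition}\label{fork}
There is a connected graph, called a \emph{fork}, with distinct vertices $s,p,q$ such that
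\begin{enumerate}[(a)]
\item in every valid colouring in which $s$ is blue, $p$ and $q$ are blue;
\item some valid colouring makes $s,p,q$ all blue, and another makes them all red;
\item if $\ell=1$, some valid colouring makes $s$ and $p$ red and $q$ blue.
\end{enumerate}
\end{Proposition}
\begin{proof}
If $\ell\geq 2$, take the path $psq$.

If $\ell=1$, take a path $puvwq$, an edge $sv$, and a cable of length $k-2$ with head $u$. Suppose first that $k\geq 4$. By Proposition~\ref{cable}, in a valid colouring the cable is coloured in the standard way and $pu$ and $uv$ differ. If $sv$ is blue, then $uv$ and $vw$ are red. So $pu$ is blue, and $wq$ is blue because a red path of length $k$ ends at $w$. This proves (a). For (b) and (c), give the cable a standard colouring and let the set of blue edges outside it be $\{pu,sv,wq\}$, $\{uv\}$ and $\{uv,wq\}$, respectively.

For $k=3$, the cable is a single edge $uy$, and the same argument applies once $uy$ is forced to be red. To this end, join $y$ to the head $z$ of a new cable of length $3$. Its two single edges are adjacent to its double edge, so it contains a red path of length $3$ ending at $z$. Hence $yz$ is blue and $uy$ is red. These forced colours are compatible with all three colourings above.
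\end{proof}

\begin{Lemma}\label{lemfin}
If $k$ is finite, then $(k,\ell)$-BLFD is NP-hard.
\end{Lemma}
\begin{proof}
Let $H$ be the disjoint union of the following graphs. For every literal $\lambda$ and every $i\in\{1,\ldots,m\}$, take an edge $e_i^\lambda=a_i^\lambda b_i^\lambda$ and a fork with special vertices $s_i^\lambda,p_i^\lambda,q_i^\lambda$. For every $i$, take a star $K_i$ with three leaves $c_i^\lambda$, $\lambda\in C_i$. We obtain $G$, in polynomial time, by linking
\begin{itemize}
\item $a_1^x$ with $a_1^{\bar x}$ for all $x\in X$,
\item $b_i^\lambda$ with $s_i^\lambda$ and, if $i<m$, $p_i^\lambda$ with $a_{i+1}^\lambda$, for all $\lambda$ and $i$,
\item $q_i^\lambda$ with $c_i^\lambda$ whenever $\lambda\in C_i$.
\end{itemize}
So every literal has a chain in which edges and forks alternate, and the $i$-th fork of the chain serves $C_i$.

Suppose that $G$ has a valid colouring. By Proposition~\ref{link}, linked vertices have opposite colours. In particular, exactly one of $e_1^x$ and $e_1^{\bar x}$ is blue, so we may declare $\lambda$ true when $e_1^\lambda$ is blue. If $e_i^\lambda$ is red, then $s_i^\lambda$ is blue, so $p_i^\lambda$ and $q_i^\lambda$ are blue by (a), and $e_{i+1}^\lambda$ and $c_i^\lambda$, where they exist, are red. By induction, all leaves $c_i^\lambda$ of a false literal $\lambda$ are red. As $K_i$ cannot have three red edges, every $C_i$ contains a true literal.

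Conversely, take a satisfying assignment. For every true literal $\lambda$, make all $e_i^\lambda$ and $c_i^\lambda$ blue, and use (b) to make all $s_i^\lambda,p_i^\lambda,q_i^\lambda$ red. For every false literal, do the opposite. Linked vertices now have opposite colours, and each $K_i$ has one or two blue edges. If $\ell=1$ and $K_i$ has two, make one of its blue leaves $c_i^\lambda$ red and use (c) to make $q_i^\lambda$ blue. The resulting colouring of $H$ is valid, and it extends to $G$ by Proposition~\ref{link}.
\end{proof}

\subsection{At least one forest is unbounded}\label{infinite}

When red paths may be arbitrarily long, a violated clause will produce a red cycle instead.

\begin{Lemma}\label{leminf}
For every $\ell\in\{1,2,\ldots\}\cup\{\infty\}$, $(\infty,\ell)$-BLFD is NP-hard.
\end{Lemma}
\begin{proof}
We use cables of length $2\ell+1$ if $\ell$ is finite, and of length $1$ if $\ell=\infty$. Every valid colouring of such a cable is standard, since its single edges, if any, lie at the two ends of a run of $\ell$ double edges.

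For every $x\in X$, take a path $P_x=x_0x_1\ldots x_{4m}$, and call $x_j$ \emph{odd} or \emph{even} according to the parity of $j$. For $1\leq i\leq m$, put
\[e_i^x=x_{4i-3}x_{4i-2}\qquad\text{and}\qquad e_i^{\bar x}=x_{4i-2}x_{4i-1}.\]
For every $i$, order the three edges $e_i^\lambda$, $\lambda\in C_i$, cyclically. Add a cable from each of them to the next, with its head at the odd end of the former and its foot at the even end of the latter. These three edges and three cables form the \emph{ring} of $C_i$. Finally, attach a pendant cable to every interior vertex of a path $P_x$ that has no cable yet, by the head if the vertex is odd and by the foot if it is even. This defines $G$ in polynomial time.

Suppose that $G$ has a valid colouring. We claim that the colours alternate along each $P_x$. At an odd vertex, this is Proposition~\ref{cable}. An even interior vertex has a red cable edge, so its two path edges are not both red. If $\ell=\infty$, the same argument works for blue. If $\ell$ is finite, a blue path edge forms a blue path of length $\ell$ with the cable at its odd end, so no adjacent path edge is blue. This proves the claim. Hence there is an assignment under which, for all $i$, a literal $\lambda$ is true exactly when $e_i^\lambda$ is blue. If all literals of some $C_i$ were false, its ring would contain a red cycle. So the assignment is satisfying.

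Conversely, take a satisfying assignment. Colour each $P_x$ alternately so that $e_i^\lambda$ is blue exactly when $\lambda$ is true, and give all cables a standard colouring. Every vertex has at most two edges of each colour. No monochromatic cycle passes through a vertex $x_{4j}$, because the colours on $P_x$ alternate and any cable at $x_{4j}$ is pendant. A cycle avoiding these vertices is a double edge or runs around a ring. Neither kind is monochromatic, as each $C_i$ has a true and a false literal. So both colours form linear forests. Finally, if $\ell$ is finite, the last edge of each cable is single and red. A blue component thus lies within a cable, or consists of one path edge and the $\ell-1$ blue cable edges starting at its odd end. In both cases it has at most $\ell$ edges, so the colouring is valid.
\end{proof}

Lemmas~\ref{lemfin} and~\ref{leminf} prove Theorem~\ref{main}.

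\section{Conclusion}\label{concl}

Like the reductions in \cite{CHM}, ours use parallel edges, and they do not give the refinement to simple planar graphs obtained in \cite{BMMPP} for $\ell=1$. Parallel edges occur only inside cables, which suggests the following question.

\begin{Problem}
Is there one family of simple graphs that can replace cables for all $k,\ell$ with $k+\ell\geq 4$?
\end{Problem}

\end{document}
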